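\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath, amsthm}
\usepackage{amssymb}
\usepackage{indentfirst}
\usepackage[english]{babel}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\T}{\mathcal T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\title{Chromatic numbers of Kneser-type graphs\\ beyond prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two $r$-subsets of an $n$-set are adjacent in the graph $G(n,r,s)$ if they have exactly $s$ common elements. Put $k=r-s$. Zakharov proved that $\chi(G(n,r,s))\le(1+o(1))\frac{(k-1)!}{(2k-1)!}n^k$ for fixed $r,s$. This is known to be sharp if $r\le 2s+1$ and $k$ is a prime power. We prove that it is sharp for every $k$ as soon as $r\ge k^5 40^k$. For such $r$ we find the chromatic number exactly for all large $n$ in an arithmetic progression. The main step is the conjectured Steiner system bound for the independence number, which we prove for these $r$ and all $n$ by an elementary argument.

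For all $r\le 2s+1$ we also show that $\chi(G(n,r,s))/n^k$ converges, and we express the limit through shadows of independent sets.
\end{abstract}

\section{Introduction}

The vertices of the graph $G(n,r,s)$ are the $r$-element subsets of $[n]=\{1,\ldots,n\}$, and its edges are the pairs of sets with exactly $s$ common elements. The cases $s=0$ and $s=r-1$ are the Kneser and Johnson graphs. We are interested in the chromatic number $\chi(G(n,r,s))$ for fixed $r>s\ge1$ and large $n$ (for list colorings see \cite{Ko}). Throughout the paper
$$
k=r-s,\qquad q=r+k-1,\qquad N={2k-1\choose k}.
$$

We call a finite family of $r$-sets {\it independent} if no two of its members meet in exactly $s$ elements. The {\it shadow} $\partial_j\F$ consists of the $j$-sets contained in some member of $\F$. An $(n,q,s)$-{\it design} is a family of $q$-subsets of $[n]$, called blocks, which covers every $s$-subset exactly once.

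Finding the independence number $\alpha(G(n,r,s))$ is the forbidden intersection problem of Erd\H os and S\'os. Frankl and F\"uredi \cite{FF} solved it for $r>2s+1$ and large $n$, and showed that $\alpha(G(n,r,s))=\Theta(n^s)$ for $r\le 2s+1$. We work in the second range, which can also be written as $r\ge 2k-1$. Here the best known construction takes all $r$-subsets of all blocks of an $(n,q,s)$-design. Two sets from one block share more than $s$ elements, and two sets from different blocks share fewer than $s$. It has long been conjectured that this construction is optimal, that is,
\begin{equation}\label{conj}
\alpha(G(n,r,s))\le {n\choose s}{q\choose r}\Big/{q\choose s}.
\end{equation}
By R\"odl's theorem \cite{Ro} the right-hand side is attained asymptotically. Frankl \cite{F} proved (\ref{conj}) for prime $k$, and it is also known when $k$ is a prime power (see \cite{FW}, \cite{FF}). These proofs use linear algebra modulo a prime. The newer approaches to the Erd\H os--S\'os problem, such as \cite{EKL} and \cite{KZ}, concern the other range; see \cite{KS} for a recent account.

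Using Keevash's results on designs \cite{Ke}, Zakharov \cite{Z} proved that
\begin{equation}\label{zak}
\chi(G(n,r,s))\le(1+o(1))\frac{(k-1)!}{(2k-1)!}\,n^k.
\end{equation}
Whenever (\ref{conj}) holds, the inequality $\chi\ge{n\choose r}/\alpha$ shows that (\ref{zak}) is sharp. Removing the prime power assumption from the bound on $\alpha$ is described in \cite{Z} as a major open problem. As far as we know, the asymptotics of the chromatic number has not been found for any pair with $r\le 2s+1$ and $k$ not a prime power. Our main result finds it for every $k$ and all but finitely many $r$.

\begin{theorem}\label{main}
Let $k\ge2$, $r\ge k^5 40^k$ and $s=r-k$. Then for every $n\ge r$
$$
\chi(G(n,r,s))\ge{n-s\choose k}\Big/{2k-1\choose k},
$$
with equality for all sufficiently large $n\equiv q\pmod{{\rm lcm}(1,\ldots,q)}$. In particular,
$$
\chi(G(n,r,s))=\frac{(k-1)!}{(2k-1)!}\,n^k+O(n^{k-1}).
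$$
\end{theorem}

We deduce this from an inequality for shadows which does not involve $n$ at all.

\begin{theorem}\label{shadow}
Let $k\ge2$, $r\ge k^5 40^k$ and $s=r-k$. Then every independent family $\F$ satisfies
\begin{equation}\label{sh}
{r\choose k}|\F|\le{2k-1\choose k}|\partial_s\F|.
\end{equation}
Equality holds if and only if $\F=\bigcup_i{X_i\choose r}$, where the $X_i$ are $q$-sets and $|X_i\cap X_j|<s$ for $i\ne j$.
\end{theorem}

Counting pairs $S\subset A$ of an $s$-subset and an $r$-subset of a $q$-set gives
\begin{equation}\label{id}
{r\choose k}{q\choose r}=N{q\choose s}.
\end{equation}
So for these $r$ Theorem \ref{shadow} proves (\ref{conj}) for all $n$, and shows that (\ref{conj}) is an equality exactly when an $(n,q,s)$-design exists. If all intersection sizes $0,1,\ldots,s$ are forbidden, then (\ref{sh}) is Katona's intersection shadow theorem \cite{Ka}.

Our last result applies to the whole range $r\le 2s+1$. Define
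$$
\beta(r,s)=\sup_{\F}\ {r\choose k}\frac{|\F|}{|\partial_s\F|},
$$
where $\F$ runs over all nonempty independent families. The expression under the supremum is the average number of members of $\F$ containing a set from $\partial_s\F$.

\begin{theorem}\label{limit}
Let $1\le s<r\le 2s+1$. Then $N\le\beta(r+1,s+1)\le\beta(r,s)<\infty$, and
$$
\chi(G(n,r,s))=(1+o(1))\frac{n^k}{k!\,\beta(r,s)}.
$$
\end{theorem}

Replacing $\beta(r,s)$ by its lower bound $N$ gives (\ref{zak}). Together, the theorems show that for every $k\ge2$ there is a threshold $r_0(k)$, with $2k-1\le r_0(k)\le k^5 40^k$, such that in our range (\ref{zak}) is sharp if and only if $r\ge r_0(k)$. The full conjecture says that $r_0(k)=2k-1$. We do not prove this, and the cases $2k-1\le r<k^5 40^k$ with $k$ not a prime power remain open.

Section \ref{s1} deals with colorings: there we prove Theorem \ref{limit} and derive Theorem \ref{main} from Theorem \ref{shadow}. Theorem \ref{shadow} is proved in Section \ref{s2}, and Section \ref{remarks} discusses the remaining cases.

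\section{Proofs of Theorems \ref{main} and \ref{limit}}\label{s1}

An independent set in $G(n,r,s)$ has at most $\beta(r,s){n\choose s}/{r\choose k}$ members. Since ${n\choose r}{r\choose k}={n\choose s}{n-s\choose k}$, it follows that
\begin{equation}\label{lower}
\chi(G(n,r,s))\ge{n-s\choose k}\Big/\beta(r,s).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{shadow} gives $\beta(r,s)=N$, so the lower bound is (\ref{lower}).

The matching coloring is the one from \cite{Z}. Keevash \cite{Ke} proved that if $n\equiv q\pmod{{\rm lcm}(1,\ldots,q)}$ is large, then ${[n]\choose q}$ can be partitioned into $(n,q,q-1)$-designs, each of these into $(n,q,q-2)$-designs, and so on. In particular, some $(n,q,r)$-design is partitioned into $(n,q,s)$-designs. Color an $r$-set by the $(n,q,s)$-design to which the block containing it belongs. Each color class is independent and, by (\ref{id}), has ${n\choose s}N/{r\choose k}$ members. So there are exactly ${n-s\choose k}/N$ colors.

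The last assertion holds because $\chi(G(n,r,s))$ is nondecreasing in $n$.
\end{proof}

For Theorem \ref{limit} we replace blocks by copies of an arbitrary independent family. Packing copies of a fixed family with disjoint shadows is a standard way to build large families with restricted intersections, going back to Frankl, F\"uredi and R\"odl. We need to do it in all colors at once, and we use the following result.

\begin{theorem}[{\cite[Theorem 1.2]{EGJ}}]\label{egj}
Let $\delta\in(0,1)$, $u\ge2$ and $\gamma=\delta/(50u^2)$, and let $\Delta$ be sufficiently large. Let $\cH$ be a $u$-uniform hypergraph with degrees at most $\Delta$, codegrees at most $\Delta^{1-\delta}$ and at most $\exp(\Delta^{\gamma^2})$ edges. Suppose that we are given at most $\exp(\Delta^{\gamma^2})$ nonnegative weight functions $\omega$ on $E(\cH)$, each with $\omega(E(\cH))\ge\Delta^{1+\delta}\max_e\omega(e)$. Then some matching $\mathcal M$ satisfies $\omega(\mathcal M)=(1\pm\Delta^{-\gamma})\,\omega(E(\cH))/\Delta$ for all these $\omega$.
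\end{theorem}

\begin{claim}\label{color}
Let $\F$ be a fixed nonempty independent family and $b={r\choose k}|\F|/|\partial_s\F|$. Then $\chi(G(n,r,s))\le(1+o(1)){n\choose k}/b$.
\end{claim}

\begin{proof}
Let $m=|\bigcup\F|$, let $K=\Theta(n^m)$ be the number of copies of $\F$ in ${[n]\choose r}$, and put $M=\lceil{n-s\choose k}/b\rceil$. The vertices of $\cH$ are the sets $A\in{[n]\choose r}$ and the pairs $(S,i)\in{[n]\choose s}\times[M]$. For each copy $\F'$ of $\F$ and each $i\in[M]$ take the edge $\F'\cup(\partial_s\F'\times\{i\})$.

By symmetry, every $r$-set has degree $\Delta=MK|\F|/{n\choose r}=\Theta(n^{m-s})$. Every pair $(S,i)$ has degree $K|\partial_s\F|/{n\choose s}$, which is at most $\Delta$ by the choice of $M$. The codegree of two $r$-sets is $O(Mn^{m-r-1})$, that of an $r$-set and a pair is $O(n^{m-r})$, and that of two pairs is $O(n^{m-s-1})$. So all codegrees are $O(\Delta/n)$.

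For $S\in{[n]\choose s}$ let $\omega_S(e)$ be the number of $r$-sets in $e$ containing $S$. Then $\omega_S(e)\le|\F|$ and $\omega_S(E(\cH))={n-s\choose k}\Delta$. Theorem \ref{egj} applies with $\delta=1/(2m)$. It gives a matching such that every $s$-set lies in only $o(n^k)$ uncovered $r$-sets.

Give each covered $r$-set the index $i$ of the edge covering it. Two sets of the same color lie either in one copy of $\F$ or in two copies with disjoint $s$-shadows, so they are not adjacent. The uncovered sets induce a subgraph of maximum degree $o(n^k)$, which we color greedily with $o(n^k)$ new colors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Since $\alpha(G(n,r,s))=O(n^s)$ by \cite{FF}, we have $\chi(G(n,r,s))=\Omega(n^k)$. So Claim \ref{color} shows that $\beta(r,s)$ is finite, and together with (\ref{lower}) it gives the asymptotic formula. The family of all $r$-subsets of a $q$-set shows that $\beta(r,s)\ge N$, by (\ref{id}). The same holds for $(r+1,s+1)$, since $k$ is unchanged.

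Finally, let $\F$ be independent for the parameters $(r+1,s+1)$. For each element $x$ the family $\F_x=\{A\setminus\{x\}:x\in A\in\F\}$ is independent for $(r,s)$. Summing the inequalities ${r\choose k}|\F_x|\le\beta(r,s)|\partial_s\F_x|$ over $x$, we obtain
$$
{r\choose k}(r+1)|\F|\le\beta(r,s)(s+1)|\partial_{s+1}\F|.
$$
As ${r\choose k}\frac{r+1}{s+1}={r+1\choose k}$, this gives $\beta(r+1,s+1)\le\beta(r,s)$.
\end{proof}

\section{Proof of Theorem \ref{shadow}}\label{s2}

\subsection{Sketch of the proof}

Write $d(A,B)=|A\setminus B|$ for the distance between two $r$-sets. A family is independent if and only if the distance $k$ does not occur in it. The difficulty is that a path in the family may jump over this distance. For example, take $r$ disjoint pairs $\{a_i,b_i\}$ and all their transversals containing an even number of the $b_i$. This family has large diameter and is connected by steps of length $2$, yet it is independent for every odd $k$.

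We single out a configuration, called a fan, which allows steps of length exactly one. A fan consists of a member $A$, a subset $Q\subset A$ with $|Q|<k$, and several ways of replacing $Q$ by elements outside $A$, which together use at least $k$ elements. Suppose that there are many fans, and fix a suitable member $C$. We can then pass from one fan to another so that $d(C,A)$ grows by exactly one, until it equals $k$. Hence an independent family has few fans.

In the absence of fans, a given $d$-element subset of a member can be replaced in at most ${k-1\choose d}$ ways. So a typical $s$-set lies in at most $\sum_d{k\choose d}{k-1\choose d}=N$ members, which is (\ref{sh}) up to a small error. To remove the error, we show that a nearly extremal family contains almost all $r$-subsets of some $q$-set. We delete these sets and apply induction.

The deletion of rarely extendable configurations in Section \ref{ss3} is in the spirit of the $\Delta$-system method. The use of the Kruskal--Katona theorem to locate the extremal structure follows \cite{FF}.

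\subsection{Beginning of the proof}\label{ss2}

From now on $k\ge2$, $r\ge k^5 40^k$, the family $\F$ is independent, and $\varepsilon=1/(8k^2)$. We write $S+p$ and $S-p$ for $S\cup\{p\}$ and $S\setminus\{p\}$. The {\it link} of a set $S$ is
$$
\F(S)=\{A\setminus S:~S\subset A\in\F\}.
$$
If $|S|=s$, then any two members of $\F(S)$ intersect, because $\F$ is independent. For a $q$-set $X$ let $\mu(X)$ be the proportion of $r$-subsets of $X$ which do not belong to $\F$.

\begin{lemma}\label{lm1}
If $\F\ne\emptyset$ and $N|\partial_s\F|\le{r\choose k}|\F|$, then $\mu(X)\le\varepsilon$ for some $q$-set $X$.
\end{lemma}

\begin{lemma}\label{lm2}
Let $X$ be a $q$-set with $\mu=\mu(X)\le\varepsilon$, and let $\F'=\F\setminus{X\choose r}$. Then
$$
|\partial_s\F|-|\partial_s\F'|\ge(1-\mu){q\choose s},
$$
and the inequality is strict if $\mu>0$.
\end{lemma}

These lemmas imply Theorem \ref{shadow} by induction on $|\F|$. The empty family is trivial, and if $N|\partial_s\F|>{r\choose k}|\F|$, there is nothing to prove. Otherwise take $X$ from Lemma \ref{lm1}. By Lemma \ref{lm2}, the induction hypothesis and (\ref{id}),
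$$
N|\partial_s\F|\ge N|\partial_s\F'|+(1-\mu)N{q\choose s}\ge{r\choose k}\left(|\F'|+(1-\mu){q\choose r}\right)={r\choose k}|\F|.
$$
This proves (\ref{sh}). Equality forces $\mu=0$, forces $\F'$ to have the form described in the theorem, and forces $\partial_s\F'$ to be disjoint from ${X\choose s}$. Then $\F$ has this form too. Conversely, all such families are independent and give equality, by (\ref{id}).

Both lemmas use the following estimate.

\begin{claim}\label{kk}
Let $|X|=q$, let $\T\subset{X\choose 2k-1}$, and put $\sigma=|\partial_{k-1}\T|/{q\choose k-1}$. Then
$$
|\T|\le\sigma^2{q\choose 2k-1}\qquad\text{and}\qquad N|\T|\le\sigma{r-1\choose k-1}|\partial_k\T|.
$$
\end{claim}

\begin{proof}
We may assume that $\T\neq\emptyset$. Write $|\T|={x\choose 2k-1}$ with real $x\in[2k-1,q]$. Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem 13.31(b)]{L} says that $|\partial_j\T|\ge{x\choose j}$ for $j\le 2k-1$. Put $\rho_i=(x-i)/(q-i)$, so that $1\ge\rho_0\ge\ldots\ge\rho_{2k-2}>0$. Then
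$$
\sigma\ge\rho_0\cdots\rho_{k-2}\ge\rho_k\cdots\rho_{2k-2}.
$$
The first inequality of the claim follows, since $|\T|/{q\choose 2k-1}=\rho_0\cdots\rho_{2k-2}$. For the second, recall that $q-k=r-1$, so
$$
N|\T|={x\choose k}{x-k\choose k-1}={x\choose k}{r-1\choose k-1}\rho_k\cdots\rho_{2k-2}\le\sigma{r-1\choose k-1}|\partial_k\T|. \qedhere
$$
\end{proof}

We study fans in Section \ref{ss3}. Lemmas \ref{lm1} and \ref{lm2} are then proved in Sections \ref{ss4} and \ref{ss5}.

\subsection{Fans}\label{ss3}

A {\it $d$-flag} is a pair $(S,P)$ with $|S|=r-d$ and $P\in\F(S)$. There are exactly ${r\choose d}|\F|$ of them.

Let $1\le d\le k-1$. A {\it $d$-fan} is a triple $(S,Q,\cP)$ such that

1. $|S|=r-d$, $Q\in\F(S)$ and $\cP\subset\F(S)$;

2. every member of $\cP$ is disjoint from $Q$;

3. $|\bigcup\cP|\ge k$, and no proper subfamily of $\cP$ has this property.

\noindent The flags of this fan are $(S,Q)$ and the pairs $(S,P)$ with $P\in\cP$. By minimality, $|\bigcup\cP|\le k-1+d$ and $|\cP|\le k$, so a fan has at most $k+1$ flags.

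The next lemma is the heart of the proof.

\begin{lemma}\label{fans}
Let $\Phi$ be a collection of $d$-fans, no two of which have a common flag. Then
$$
|\Phi|\le 2^{2d+k-1}(k-d){r\choose d-1}|\F|.
$$
\end{lemma}

\begin{proof}
Suppose not. Split the ground set into two parts $V_0,V_1$ uniformly at random. A given fan satisfies
\begin{equation}\label{split}
Q\subset V_0,\qquad \bigcup\cP\subset V_1
\end{equation}
with probability at least $2^{-(2d+k-1)}$. So we can fix a splitting for which more than $(k-d){r\choose d-1}|\F|$ fans of $\Phi$ satisfy (\ref{split}). Discard all other fans.

Say that a fan $(S,Q,\cP)$ {\it touches} a $(d-1)$-flag $(U,W)$ {\it at $p$} if
$$
p\in U,\qquad S=U-p,\qquad W+p\in\cP.
$$
In this case $p\in V_1$. Different fans touch $(U,W)$ at different elements $p$, since otherwise they would share the flag $(U-p,W+p)$.

As long as some $(d-1)$-flag is touched by at least one and at most $k-d$ of the remaining fans, delete these fans. Each $(d-1)$-flag is used at most once, so at most $(k-d){r\choose d-1}|\F|$ fans are deleted. We are left with a nonempty collection $\Psi$ in which every touched $(d-1)$-flag is touched by at least $k-d+1$ fans.

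Now choose a set $C\in\F$ and a fan $(S,Q,\cP)\in\Psi$ such that
\begin{equation}\label{state}
C\setminus S\subset V_1,\qquad |C\setminus S|\le k,
\end{equation}
and $|C\setminus S|$ is as large as possible. Such a choice exists, since we may take any fan of $\Psi$ and $C=S\cup P$ with $P\in\cP$.

The set $S\cup Q$ belongs to $\F$. Since $Q\subset V_0$ is disjoint from $C\setminus S$, we have $d(C,S\cup Q)=|C\setminus S|$. This distance is not $k$, so $|C\setminus S|\le k-1$.

The set $\bigcup\cP$ is disjoint from $S$ and has at least $k$ elements. Hence it contains an element $p\notin C$. Take $P\in\cP$ containing $p$, and put $U=S+p$ and $W=P-p$. Our fan touches $(U,W)$, so fans of $\Psi$ touch $(U,W)$ at no fewer than $k-d+1$ different elements of $U$. On the other hand,
$$
|U\setminus C|=|S\setminus C|+1=|C\setminus S|-d+1\le k-d.
$$
Therefore some fan $(S',Q',\cP')\in\Psi$ touches $(U,W)$ at an element $p'\in C$. We have $S'=S+p-p'$ with $p\notin C$ and $p'\in C\cap V_1$, so
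$$
C\setminus S'=(C\setminus S)+p'.
$$
Thus $C$ and the new fan satisfy (\ref{state}), and $|C\setminus S'|=|C\setminus S|+1$. This contradicts maximality.
\end{proof}

For each $d=1,\ldots,k-1$ fix a maximal collection of $d$-fans with no common flags, and call the flags of these fans {\it bad}. By maximality, every $d$-fan has a bad flag. By Lemma \ref{fans}, the proportion of bad flags among all $d$-flags is at most
\begin{equation}\label{bad}
(k+1)\,2^{2d+k-1}(k-d)\,\frac{d}{r-d+1}\le\frac{k^3\,2^{k-1}4^d}{r}.
\end{equation}
Here we used $k+1\le 2k$, $d(k-d)\le k^2/4$ and $r-d+1\ge r/2$.

\subsection{Proof of Lemma \ref{lm1}}\label{ss4}

Call a $k$-flag $(S,L)$ {\it good} if none of the flags $(S\cup W,L\setminus W)$ with $\emptyset\ne W\subsetneq L$ is bad. A given $d$-flag arises in this way from ${r-d\choose k-d}$ of the $k$-flags, and ${r\choose d}{r-d\choose k-d}={r\choose k}{k\choose d}$. So by (\ref{bad}) the proportion of $k$-flags which are not good is at most
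$$
\sum_{d=1}^{k-1}{k\choose d}\frac{k^3\,2^{k-1}4^d}{r}\le\frac{k^3 10^k}{2r}\le\frac{\varepsilon}{N}.
$$
The last inequality follows from $N\le4^{k-1}$ and $r\ge k^5 40^k$.

Call an $s$-set $S$ {\it complete} if $\F(S)={T\choose k}$ for some $(2k-1)$-set $T$.

\begin{claim}\label{link}
For every $s$-set $S$ there are at most $N$ good flags $(S,L)$. If there are exactly $N$, then $S$ is complete.
\end{claim}

\begin{proof}
Let $\G$ be the family of all $L$ for which $(S,L)$ is good, and fix $L\in\G$. Every $L'\in\G$ meets $L$. We claim that for every nonempty $W\subset L$, with $d=k-|W|$,
\begin{equation}\label{trace}
|\{L'\in\G:~L'\cap L=W\}|\le{k-1\choose d}.
\end{equation}
This is clear for $d=0$, so let $d\ge1$. The $d$-sets $L'\setminus W$ in question belong to $\F(S\cup W)$ and are disjoint from $L\setminus W$. If they covered at least $k$ elements, then some of them would form a $d$-fan $(S\cup W,L\setminus W,\cP)$. This fan would have no bad flag, which is impossible. So they cover at most $k-1$ elements, and (\ref{trace}) follows. Summing over $W$, we get
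$$
|\G|\le\sum_{d=0}^{k-1}{k\choose d}{k-1\choose d}=N.
$$

Suppose that $|\G|=N$. Then (\ref{trace}) is an equality for all $L$ and $W$. Let $x\in T:=\bigcup\G$ and choose $L\in\G$ containing $x$. Summing (\ref{trace}) over the sets $W$ containing $x$, we see that $x$ lies in exactly $\sum_d{k-1\choose d}^2={2k-2\choose k-1}$ members of $\G$. Hence $|T|=kN/{2k-2\choose k-1}=2k-1$, and $\G={T\choose k}$. A $k$-set not contained in $T$ is disjoint from some member of $\G$, so $\F(S)=\G$.
\end{proof}

Let $z$ be the number of complete sets. Counting good flags, by Claim \ref{link} and the assumption of the lemma we obtain
$$
\left(1-\frac{\varepsilon}{N}\right){r\choose k}|\F|\le z+(N-1)|\partial_s\F|\le z+\left(1-\frac1N\right){r\choose k}|\F|.
$$
Therefore
\begin{equation}\label{many}
Nz\ge(1-\varepsilon){r\choose k}|\F|.
\end{equation}

For a $q$-set $X$ let $\T_X$ be the family of all $T\in{X\choose 2k-1}$ such that $\F(X\setminus T)={T\choose k}$. Then $z=\sum_X|\T_X|$.

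Let $K\in\partial_k\T_X$. The $(r-1)$-set $U=X\setminus K$ contains a complete set $X\setminus T$ with $T\in\T_X$. So the members of $\F$ containing $U$ are exactly the $k$ sets $U+x$ with $x\in K$. In particular, $U$ determines $K$ and $X$. As the total number of $1$-flags is $r|\F|$, we conclude that
$$
k\sum_X|\partial_k\T_X|\le r|\F|.
$$
Let $\sigma$ be the maximum of $|\partial_{k-1}\T_X|/{q\choose k-1}$ over all $X$. By the second inequality of Claim \ref{kk},
$$
Nz\le\sigma{r-1\choose k-1}\sum_X|\partial_k\T_X|\le\sigma{r\choose k}|\F|.
$$
Comparing with (\ref{many}), we get $\sigma\ge1-\varepsilon$. Finally, $X\setminus Y\in\F$ for every $Y\in\partial_{k-1}\T_X$. So the set $X$ attaining the maximum has $\mu(X)\le\varepsilon$, and Lemma \ref{lm1} is proved.

\subsection{Proof of Lemma \ref{lm2}}\label{ss5}

Call an $r$-subset $A$ of $X$ {\it missing} if $A\notin\F$, and {\it exposed} if $d(A,B)\le k$ for some $B\in\F'$. Let $\nu$ be the proportion of exposed sets in ${X\choose r}$.

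\begin{claim}\label{exposed}
$\nu\le 2k\mu$.
\end{claim}

\begin{proof}
Let $y_1,\ldots,y_{2k-2}$ be a uniformly random sequence of distinct elements of $X$, and put
$$
A_i=X\setminus\{y_{i+1},\ldots,y_{i+k-1}\},\qquad i=0,\ldots,k-1.
$$
Each $A_i$ is uniformly distributed in ${X\choose r}$. So the probability that some $A_i$ is missing is at most $k\mu$.

Condition on $y_1,\ldots,y_{k-1}$, suppose that $A_0$ is exposed, and fix $B\in\F'$ with $d(A_0,B)\le k$. Each of $y_k,\ldots,y_{2k-2}$ is uniformly distributed in $A_0$, and $|A_0\setminus B|\le k$. Hence all of them lie in $B$ with probability at least $1-k(k-1)/r\ge1/2$. In that case
$$
d(B,A_{k-1})=|B\setminus X|+k-1\ge k,
$$
because $B\not\subset X$. The distance from $B$ changes by at most one between $A_i$ and $A_{i+1}$. So $d(B,A_i)=k$ for some $i$, and this $A_i$ is missing. Thus $\nu/2\le k\mu$.
\end{proof}

Call an $s$-subset $S$ of $X$ {\it lost} if $S\notin\partial_s\F\setminus\partial_s\F'$. If $S\notin\partial_s\F$, then every $r$-subset of $X$ containing $S$ is missing. If $S\in\partial_s\F'$, then every such subset is exposed. So the family
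$$
\T=\{X\setminus S:~S\text{ is lost}\}\subset{X\choose 2k-1}
$$
satisfies $|\partial_{k-1}\T|\le(\mu+\nu){q\choose k-1}$. By Claim \ref{exposed} and the first inequality of Claim \ref{kk}, at most $(2k+1)^2\mu^2{q\choose s}$ sets are lost. Since $(2k+1)^2\mu\le(2k+1)^2/(8k^2)<1$, this number is at most $\mu{q\choose s}$, and it is strictly smaller if $\mu>0$. Lemma \ref{lm2} follows, and the proof of Theorem \ref{shadow} is complete.

\section{Remarks}\label{remarks}

{\bf 1.} By Theorem \ref{limit}, the sharpness of (\ref{zak}) in the whole range $r\le 2s+1$ is equivalent to the following statement: every family $\F$ of $(2k-1)$-sets with no intersection of size $k-1$ satisfies $|\F|\le|\partial_{k-1}\F|$. The first open case is $k=6$, that is, the graph $G(n,11,5)$. A single finite counterexample would improve the constant in (\ref{zak}) for its parameters, by Claim \ref{color}.

{\bf 2.} Our argument cannot reach $r=2k-1$ by a better choice of constants, because it shows that nearly extremal families contain almost all $r$-subsets of a $q$-set. For $r=2k-1$ this is false. Indeed, take all $r$-subsets of $[n]$ containing a fixed $k$-set. This family is independent, and $|\F|/|\partial_{k-1}\F|={n-k\choose k-1}/{n\choose k-1}\to1$. However, $\mu(X)\ge1/2$ for every $q$-set $X$.

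{\bf 3.} We have not optimized the bound $k^5 40^k$. Exponential factors come from the random splitting in Lemma \ref{fans}, from the sum over $W$ in the definition of a good flag, and from the comparison of $N-1$ with $N$ that leads to (\ref{many}). It would be interesting to prove that $r_0(k)$ is bounded by a polynomial in $k$.

\end{document}
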